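\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\title{Realizations of Equivelar Surfaces in Four Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\begin{abstract}
We give a recursive construction of closed surfaces embedded in $\R^4$ whose faces are convex $p$-gons, $q$ of them at each vertex. It works for all $p\ge5$ and all even $q\ge4$, unless $p$ is odd and $q$ is one of $10,18,34,\dots$. The same surfaces project to immersed surfaces in $\R^3$. This answers the existence question for equivelar surfaces with arbitrarily large faces and arbitrarily large valence in dimension four. The lowest dimension previously known to suffice was five. The restriction to even $q$ is necessary in every dimension once $p\ge 2q$.
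\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The boundaries of the Platonic solids are the best known \emph{equivelar} surfaces. A closed polyhedral surface is equivelar of type $\{p,q\}$ when each face is a flat convex $p$-gon and each vertex lies in exactly $q$ faces. Thus the cube has type $\{4,3\}$ and the icosahedron has type $\{3,5\}$. The types $\{3,6\}$ and $\{4,4\}$ are found on tori, and the types with $1/p+1/q<1/2$ require negative Euler characteristic.

As abstract maps these surfaces are plentiful; see \cite{BS,Datta}. The difficulty is to make the faces flat and keep them apart. In $\R^N$ a $p$-gon imposes $(N-2)(p-3)$ equations, while there are only $Np/q$ vertex coordinates for each face. When $p$ and $q$ are both large, the equations far outnumber the unknowns.

The first examples of high genus include the regular skew polyhedra of Coxeter \cite{Cox}. The question of which types occur goes back to McMullen, Schulz and Wills \cite{MSW1,MSW2}. They constructed surfaces in $\R^3$ of the types $\{3,q\}$ for $q\ge7$, $\{4,q\}$ for $q\ge5$, and $\{p,4\}$ for $p\ge5$; see also \cite{Zie}. In each of these families one of the two parameters is at most four. In the other direction, Betke and Gritzmann \cite{BG} found that odd $q$ forces $p<2q$, whatever the dimension of the ambient space.

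R\"orig and Ziegler \cite{RZ} constructed surfaces of every type $\{p,q\}$ with $q\ge4$ even. They found them in the 2-skeleta of high dimensional polytopes, the wedge products, and a projection in general position then embeds them in $\R^5$. For $q=4$ they were able to descend to the boundary of a 4-polytope, and so to $\R^3$. R\"orig and Sanyal \cite{RS} proved that this descent is impossible for $p\ge4$ and $q\ge6$: no realization of the wedge product retains the surface in the boundary of a 4-dimensional projection. General position is of no help below dimension five either, since two generic planes in $\R^4$ meet. We know of no construction in the literature that places surfaces with $p$ and $q$ both arbitrarily large in $\R^4$.

Our purpose is to supply one. For $p\ge5$ and even $q\ge4$ we embed a closed orientable surface of type $\{p,q\}$ in $\R^4$, in such a way that forgetting the last coordinate gives an immersion in $\R^3$. The only pairs we miss are those with $p$ odd and $q=2^k+2$, $k\ge3$. For even $p\ge2q$ this is a complete answer: a type occurs in $\R^4$ if it occurs anywhere. We do not obtain embeddings in $\R^3$, and our surfaces are not claimed to be in convex position. They are different from the wedge product surfaces, except at $q=4$.

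The method is to glue a surface with boundary to slightly displaced copies of itself. Repeated doubling is also the method of \cite{MSW2}, and the gluing pattern is the standard one from the theory of reflection groups \cite[Chapter 5]{Davis}. There the copies are mirror images. Here they nearly coincide, and the fourth coordinate separates them. A small push in the fourth direction is safe when the shadow in $\R^3$ is immersed, so our task is to arrange that the shadow is again immersed after the gluing. For this we carry through the induction a large supply of functions that are affine on every face.

Section~\ref{doubles} defines these functions and the doubling operation. Section~\ref{valence} treats the valences, and introduces the gluing patterns that will produce a prescribed $q$. Section~\ref{recipe} gives the formula for the coordinates, the main theorem, and the first examples. In Section~\ref{spaces} we follow the spaces of functions through doubling and through deletion of faces. Section~\ref{proofsec} contains the proof of the main theorem.

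\section{Mirrors and doubles}\label{doubles}

By a \emph{surface} we mean a compact 2-manifold glued from finitely many convex polygons by affine identifications of their sides. It may have boundary and need not be connected. We assume throughout that no face has two parallel sides. The \emph{valence} of a vertex is the number of faces at it, also for vertices on the boundary. We write $\cL(Y)$ for the space of real functions on $Y$ that are affine on each face, and $\pi:\R^4\to\R^3$ for the map that forgets the last coordinate.

\begin{definition}
A \emph{realization} of $Y$ is an injective map $\Phi:Y\to\R^4$, with coordinates in $\cL(Y)$, such that $\pi\Phi$ is locally injective.
\end{definition}

In a realization the faces are flat and convex. The intersection of two faces is a convex union of vertices and sides, so it is empty, one vertex, or one side.

\begin{definition}
A subcomplex $A$ of $Y$ is \emph{exposed} if it is the zero set of a nonnegative function $\ell_A\in\cL(Y)$. A \emph{spoke} of $A$ is an edge that meets $A$ but does not lie in $A$. If a face meets $A$ in just one side, we say that the face \emph{links} the two sides adjacent to that one. A \emph{petal} of $A$ is a class of spokes under the equivalence relation generated by linking.
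\end{definition}

If $A$ is exposed, then a face meets it in the empty set, a vertex, a side, or the whole face. An edge with both ends in $A$ lies in $A$, so a spoke has exactly one end there. Suppose that $g\in\cL(Y)$ vanishes on $A$. On a face that meets $A$ in a side, $g$ is a multiple of the distance from the line of that side. Hence the restriction of $g$ to one spoke determines it on the whole petal, and $g$ has the same sign on all the spokes of a petal.

\begin{definition}
An exposed subcomplex $A$ is \emph{flexible} if each petal $Q$ has a \emph{petal function} $\varphi_Q\in\cL(Y)$. This is a function that vanishes on $A$ and on all spokes not in $Q$, and is positive on the spokes of $Q$ away from $A$.
\end{definition}

For instance, if there is only one petal then $\ell_A$ is a petal function. In the surface consisting of a single polygon, the face and all the edges are flexible.

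\begin{definition}
A \emph{mirror} is a flexible path or cycle $C$ in the boundary of $Y$, with at least one edge, such that every vertex lying on two edges of $C$ has valence at least three.
\end{definition}

If a spoke of such a path or cycle were linked by two faces, its end in $C$ would lie on two edges of $C$ and have valence two. So each petal of a mirror is either a single spoke, or a pair of spokes at the two ends of an edge of $C$, linked by the face containing that edge.

\begin{definition}
Let $C_1,\dots,C_k$ be pairwise disjoint mirrors, and let $u_1,\dots,u_k$ be the standard basis of $(\Z/2)^k$. The \emph{double} of $Y$ along these mirrors is
$$\widetilde Y=\big(Y\times(\Z/2)^k\big)\big/\sim,\qquad\text{where } (x,s)\sim(x,s+u_j)\text{ for }x\in C_j .$$
We call $A\times s$ a \emph{copy} of the subcomplex $A$. It is \emph{even} or \emph{odd} according to the parity of $s_1+\dots+s_k$.
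\end{definition}

The double is again a surface. A vertex on a mirror has its valence doubled, and it becomes interior when both of its boundary edges are in that mirror. Other valences are unchanged. If $Y$ is orientable then so is $\widetilde Y$: reverse the orientation of the odd copies. In formulas we regard $s_j$ as the number $0$ or $1$. Each $g\in\cL(Y)$ pulls back to $\widetilde Y$, and $s_jg$ belongs to $\cL(\widetilde Y)$ whenever $g$ vanishes on $C_j$.

\section{Valence combinatorics}\label{valence}

We begin with the reason for considering even valences.

\begin{theorem}\cite{BG}\label{odd}
If a closed surface of type $\{p,q\}$ with convex faces exists in some $\R^N$, and $q$ is odd, then $p<2q$.
\end{theorem}

\begin{proof}
Choose a linear function that is not constant on any edge. At each vertex, since $q$ is odd, two consecutive edges both rise or both fall. The vertex is then the lowest or highest point of the face between them. The highest vertex has this property in all its faces, and each face has just two such points. So $f_0<2f_2$, where $f_0$ and $f_2$ count vertices and faces. Now use $qf_0=pf_2$.
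\end{proof}

Doubling alone multiplies valences by powers of two. To reach other numbers we also delete parts of the surface, using labels to decide which.

\begin{definition}
A \emph{hinged surface} is a surface $Y$ with two disjoint sets $\cA,\cB$ of boundary edges, its \emph{hinges}, such that no two hinges of the same set meet. A vertex is \emph{active} if it lies on two hinges and \emph{passive} if it lies on one. Put $\cT(t)=\cA$ for odd $t$ and $\cT(t)=\cB$ for even $t$.

An \emph{open accordion of length $d$} is made from finitely many copies of $Y$, each carrying a label in $\{1,\dots,d\}$. For $1\le t<d$ and each hinge $e\in\cT(t)$, the copies of $e$ with label $t$ are glued bijectively to those with label $t+1$. There are no other gluings. Schematically:
$$1\ \overset{\cA}{\longleftrightarrow}\ 2\ \overset{\cB}{\longleftrightarrow}\ 3\ \overset{\cA}{\longleftrightarrow}\ \cdots\ \longleftrightarrow\ d .$$
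A \emph{closed accordion} of even length $n$ has labels in $\Z/n$ and obeys the same rule for every $t$. We also require that each label appear exactly once around each copy of an active vertex.
\end{definition}

So $Y$ is an open accordion of length one. In a closed accordion of length $n$, active vertices have become interior and their valences have been multiplied by $n$. A passive vertex has twice its old valence, and lies in two copies of $Y$ with consecutive labels.

\begin{lemma}\label{moves}
The following moves produce accordions. In {\rm(a)} and {\rm(c)} we assume that the indicated sets are mirrors.
\begin{enumerate}
\item[(a)] Double an open accordion of length $d$ along all the individual hinges of $\cT(d)$ with label $d$. The result is open of length $2d$.
\item[(b)] Delete the labels greater than $d$ from a longer open accordion. The result is open of length $d$.
\item[(c)] Double an open accordion of length $d\ge2$ along the components of the union of its unglued hinges. The result is closed of length $2d$.
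\item[(d)] Delete the label $n$ from a closed accordion of length $n$. The result is open of length $n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) the hinges used are disjoint, since a vertex meets the label $d$ at most once. In (a) and (c) keep the labels in the even copies, and replace $t$ by $2d+1-t$ in the odd copies. Since $\cT(2d-t)=\cT(t)$, the old gluings obey the rule. The new gluings join $d$ to $d+1$, and in (c) also $2d$ to $1$. In (c) the two unglued hinges at an active vertex belong to the same mirror, so the labels close up after one turn. In (b) and (d) the faces remaining at any vertex are consecutive, so what remains is a surface of the stated kind.
\end{proof}

The last idea we need applies moves like (d) and (c) to single faces.

\begin{definition}
A \emph{transversal} of a closed surface is a set of faces such that every vertex lies in exactly one of them. Two transversals are \emph{separated} if no face of one is equal to, or shares an edge with, a face of the other.
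\end{definition}

Deleting a transversal and doubling along the holes changes the valence $q$ to $2q-2$. That is, it doubles $q-2$. Every even $q\ge4$ is therefore reached in this way from a multiple of four.

\section{A recipe for the coordinates}\label{recipe}

Let $\Phi$ be a realization of $Y$ and let $C$ be a mirror. A collar of $C$ is a disk or an annulus, and each face that meets $C$ contributes one piece to it. So we can orient these faces coherently across the spokes. This gives each of them a unit normal $n_F\in\R^3$ to the plane of $\pi\Phi(F)$.

\begin{definition}
An \emph{offset} for $C$ is a map $D\in\cL(Y)^3$ that vanishes on $C$ and satisfies $n_F\cdot D>0$ on $F\setminus C$ for every face $F$ meeting $C$.
\end{definition}

Given disjoint mirrors $C_1,\dots,C_k$, choose offsets $D_j$ and write $\ell_j=\ell_{C_j}$. We place the double in $\R^3\times\R$ by the formula
\begin{equation}\label{formula}
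\widetilde\Phi(x,s)=\Phi(x)+\sum_{j=1}^k s_j\,\varepsilon_j\,\big(\delta_jD_j(x),\ \ell_j(x)\big).
\end{equation}
The positive numbers $\delta_1,\varepsilon_1,\delta_2,\varepsilon_2,\dots$ are chosen in that order, each sufficiently small. Every face stays flat, since each term is affine on it. Lemma~\ref{double} will show that $\widetilde\Phi$ is a realization. Iterating the formula gives our result.

\begin{theorem}\label{main}
Let $p\ge5$ and let $q\ge4$ be even. If $p$ is odd, assume that $q$ is not of the form $2^k+2$ with $k\ge3$. Then there is a closed connected orientable surface of type $\{p,q\}$ embedded in $\R^4$, with flat convex faces and no two adjacent faces coplanar, on which $\pi$ is locally injective. All its faces may be taken as close as we like to any one given convex $p$-gon.
\end{theorem}

We prove this in Section~\ref{proofsec}. Together with Theorem~\ref{odd} it gives the following.

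\begin{corollary}
Let $q\ge3$, and let $p\ge2q$ be even. The type $\{p,q\}$ occurs in $\R^4$ if and only if it occurs in some Euclidean space, and this happens if and only if $q$ is even.
\end{corollary}

From now on $P\subset\R^2$ is a convex $p$-gon with no parallel sides. Its sides are numbered $1,\dots,p$ in cyclic order, and $\lambda_j$ is an affine function that vanishes on side $j$ and is positive inside $P$.

\begin{example}\label{four}
Here is the surface of type $\{p,4\}$ from \cite{MSW2}, written as a deformed wedge product in the manner of \cite{RZ}. Put $h_0=0$ and consider the polytope in $\R^2\times\R^p$ defined by the $2p$ inequalities
$$g_{j,\sigma}(x,h)=\lambda_j(x)+\varepsilon h_{j-1}-\sigma h_j\ \ge\ 0,\qquad 1\le j\le p,\quad \sigma=\pm1 .$$
For $\varepsilon=0$ each vertex lies over a corner of $P$ and satisfies exactly $p+2$ of these with equality. So the polytope is simple, and it keeps its combinatorial type for small $\varepsilon>0$. For each sign vector $\sigma$ the equations $g_{j,\sigma_j}=0$ define a $p$-gonal face $F_\sigma$. Across side $j$ it meets the polygon obtained by changing the sign $\sigma_j$. These $2^p$ polygons form a closed surface $S$ of type $\{p,4\}$.

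On $S$ we have $\varepsilon h_{j-1}=|h_j|-\lambda_j(x)$, so $x$ and $h_p$ determine all the other coordinates. Thus $(x,h)\mapsto(x,\varepsilon h_p,0)$ is a realization, and its faces tend to $P$ as $\varepsilon\to0$. Being embedded in $\R^3$, the surface is orientable.

Every face is flexible. Indeed $F_\sigma$ is exposed by $\sum_jg_{j,\sigma_j}$. It has one petal for each $j$, linked by its neighbor across side $j$, and $g_{j,\sigma_j}$ is a petal function.

Finally, choose nonzero elements $c_1,\dots,c_p$ of $(\Z/2)^2$ with cyclically consecutive ones distinct. Give $F_\sigma$ the color $\sum_{\sigma_j=-1}c_j$. Each color appears once at each vertex, so the four color classes are transversals. When $p$ is even we let the $c_j$ alternate between two values. Then the classes of $0$ and $c_1+c_2$ are separated.
\end{example}

\begin{example}
For $p=5$ the surface $S$ has 32 faces. Delete a transversal, which has 8 of them, and apply \eqref{formula} to the 8 holes. We obtain a surface of type $\{5,6\}$ in $\R^4$ with $24\cdot2^8=6144$ pentagons, $15360$ edges and $5120$ vertices. Its genus is $2049$.
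\end{example}

\section{Spaces of functions}\label{spaces}

In order to use \eqref{formula} repeatedly we must know that enough subcomplexes remain flexible. In the first two lemmas $\widetilde Y$ is the double of $Y$ along disjoint mirrors $C_1,\dots,C_k$.

\begin{lemma}\label{copy}
If $A$ is flexible in $Y$, then each copy of $A$ is flexible in $\widetilde Y$.
\end{lemma}

\begin{proof}
By symmetry we need only consider $A\times0$. The function $\ell_A+\sum_js_j\ell_j$ vanishes at $(x,s)$ exactly when $x\in A$ and $x\in C_j$ for every $j$ with $s_j=1$. This says that $(x,s)\in A\times0$, so the copy is exposed.

Since the mirrors are disjoint, a cell that meets $A\times0$ lies in $Y\times0$ or in some $Y\times u_j$. There are accordingly two kinds of spokes. The \emph{old} spokes are $f\times0$, where $f$ is a spoke of $A$. The \emph{new} spokes are $f\times u_j$, where $f$ is a spoke of $C_j$ at a vertex of $A\cap C_j$.

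Faces $G\times0$ link old spokes just as in $Y$. A face $G\times u_j$ meets $A\times0$ in the copy of $G\cap A\cap C_j$. If this is a side, then the face links the two new spokes that come from the corresponding petal of $C_j$. Conversely, suppose that both spokes of a two-element petal of $C_j$ start in $A$. Then the edge between them lies in $A$, and they are linked in just this way. So the old petals are those of $A$, and each new petal consists of all the new spokes coming from one petal $Q$ of one mirror $C_j$.

For such a new petal, $s_j\varphi_Q$ is a petal function. For an old petal, pull back its petal function from $Y$. The pullback has the right values on $A\times0$ and on the old spokes. Subtracting multiples of the functions just found makes it vanish on the new spokes as well.
\end{proof}

\begin{lemma}\label{component}
Let $A\subset Y$ be connected and exposed, and let $K$ be a component of its preimage in $\widetilde Y$.
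\begin{enumerate}
\item[(1)] The subcomplex $K$ is exposed.
\item[(2)] Suppose that all the mirrors are single edges, and that $A$ is a flexible boundary edge that is not one of them. Suppose also that each end of $A$ lying on a mirror has valence at least two. Then $K$ is flexible.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be the set of those $j$ for which $C_j$ meets $A$. By symmetry we may take $K$ to be the union of the copies $A\times s$ with $s_i=0$ for all $i\notin J$. For such $i$ the function $\ell_i$ is positive on $A$. Hence $K$ is the zero set of $\ell_A+\sum_{i\notin J}s_i\ell_i$, which proves (1).

In (2), let $F$ be the face containing $A$. One petal of $A$ consists of the two sides of $F$ adjacent to $A$, and the others are single spokes. By the hypothesis on valences, each $C_j$ with $j\in J$ is one of these single spokes.

The spokes of $K$ are the edges $f\times s$, where $f$ is a spoke of $A$ and $s\in(\Z/2)^J$. The only coincidences among them are $C_j\times s=C_j\times(s+u_j)$, and the only faces linking them are the $F\times s$. So a petal of $K$ is specified by a petal $Q$ of $A$, together with a value $\tau_j$ of $s_j$ for each $j\in J$ with $C_j\notin Q$. For these $j$ the function $\varphi_Q$ vanishes on $C_j$. Therefore the function equal to $\varphi_Q(x)$ when all these $s_j$ equal $\tau_j$, and to zero otherwise, is well defined on $\widetilde Y$. It is the required petal function.
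\end{proof}

\begin{lemma}\label{delete}
Let $Y'$ be a surface obtained from $Y$ by deleting faces, and let $A$ be flexible in $Y$. Suppose that no deleted face links a spoke of $A$ that remains in $Y'$. Then $A\cap Y'$ is flexible in $Y'$.
\end{lemma}

\begin{proof}
The restriction of $\ell_A$ exposes $A\cap Y'$, whose spokes are the spokes of $A$ that remain. By hypothesis these are linked in $Y$ only by faces that remain. So each petal of $A\cap Y'$ is a whole petal of $A$, and we restrict its petal function.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofsec}

We first justify formula \eqref{formula}. We then construct realizable accordions, use three of them in succession to obtain the multiples of four, and finish with transversals.

\begin{lemma}\label{offset}
In a realized surface every mirror $C$ has an offset.
\end{lemma}

\begin{proof}
We claim that for each petal $Q$ there is a vector $w_Q\in\R^3$ with $n_F\cdot w_Q>0$ for all faces $F$ containing a spoke of $Q$.

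Two faces on a common spoke cannot have opposite normals. If they did, their shadows in $\R^3$ would be coplanar and on the same side of the spoke, contrary to local injectivity. This settles the case of a single spoke: take the sum of the normals.

Otherwise $Q$ consists of two sides $f_1,f_2$ of a face $F$. Their shadows have independent directions $a_1,a_2$, because $F$ has no parallel sides. Let $n_i$ be the normal of the other face on $f_i$, and put $n_i=n_F$ if there is none. If $w_Q$ does not exist, then by Gordan's theorem
$$\alpha n_F+\alpha_1n_1+\alpha_2n_2=0$$
with nonnegative coefficients, not all zero. Taking the inner product with $a_1$ gives $\alpha_2\,n_2\cdot a_1=0$. So if $\alpha_2>0$, then $n_2$ is orthogonal to both $a_1$ and $a_2$. As it is not $-n_F$, it equals $n_F$. Similarly $\alpha_1>0$ implies $n_1=n_F$. The displayed sum is thus a positive multiple of $n_F$, a contradiction.

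Now put $D=\sum_Q\varphi_Qw_Q$. For a face $F$ meeting $C$, the affine function $n_F\cdot D$ vanishes on $F\cap C$ and is positive on the two spokes in $F$, away from $C$. Whether $F\cap C$ is a vertex or a side, it follows that this function is positive on $F\setminus C$.
\end{proof}

\begin{lemma}\label{double}
Let $\Phi$ realize $Y$, and let $\widetilde Y$ be the double along disjoint mirrors $C_1,\dots,C_k$. For suitable positive $\delta_j$ and $\varepsilon_j$, formula \eqref{formula} realizes $\widetilde Y$. This realization may be taken arbitrarily close to the pullback of $\Phi$.
\end{lemma}

\begin{proof}
We add the mirrors one at a time. Suppose the double along $C_1,\dots,C_{j-1}$ has been realized, very close to the pullback of $\Phi$. The preimage of $C_j$ in it is a disjoint union of copies of $C_j$, at whose vertices the stars are unchanged. It is the zero set of the pullback of $\ell_j$. The pullback of $D_j$ is an offset along all these copies, since the inequalities on the spokes are strict and the normals have moved only slightly.

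So it is enough to treat the following situation. We have a realized surface, which we again call $Y$ and identify with its image in $\R^4$. We have a disjoint union $C$ of boundary paths and cycles, a function $\ell\ge0$ with zero set $C$, and an offset $D$ along $C$. We must show that $Y$ and its image under
$$y\mapsto y'=y+\varepsilon\big(\delta D(y),\ell(y)\big)$$
together realize the surface made of two copies of $Y$ glued along $C$.

Recall that a continuous piecewise affine map on a compact polyhedron is Lipschitz for the ambient Euclidean distance. Apply this to the local inverses of $\pi$ on $Y$. By compactness there are $c,\rho>0$ such that
\begin{equation}\label{lip}
|\pi x-\pi y|\ge c\,|x-y|\qquad\text{for } x,y\in Y \text{ with } |x-y|\le\rho .
\end{equation}
Also $|D|\le\kappa\ell$ for some $\kappa>0$. This holds at the vertices, because $D$ vanishes wherever $\ell$ does, and it extends over the faces by convexity. Fix $\delta<c/\kappa$.

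\emph{Each copy is realized.} The map $(\delta D,\ell)$ is Lipschitz. So for small $\varepsilon$ the map $y\mapsto y'$ is injective, and by \eqref{lip} the map $y\mapsto\pi y'$ is locally injective.

\emph{The copies meet only in $C$.} Suppose $x=y'$ with $x,y\in Y$ and $y\notin C$. For small $\varepsilon$ we have $|x-y|\le\rho$, and then
$$c\,\varepsilon\ell(y)\ \le\ c\,|x-y|\ \le\ |\pi x-\pi y|\ =\ \varepsilon\delta|D(y)|\ \le\ \varepsilon\delta\kappa\,\ell(y).$$
As $\ell(y)>0$, this contradicts the choice of $\delta$.

\emph{The shadow is immersed along $C$.} Put $\eta=\varepsilon\delta$. We must show that if $x,y\in Y$ are near a point $z\in C$ and
\begin{equation}\label{cross}
\pi x=\pi y+\eta D(y),
\end{equation}
then $y\in C$. For then $D(y)=0$, and $x=y$ by \eqref{lip}. If $x$ and $y$ lie in a common face $F$ through $z$, then \eqref{cross} gives $n_F\cdot D(y)=0$, and so $y\in C$. This disposes of the case that $z$ is not a vertex.

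Let $z$ be a vertex, and move it to the origin. Replace the faces at $z$ by the sectors they span, and the edges of $C$ at $z$ by rays. Extend $D$ linearly over each sector. By homogeneity \eqref{lip} holds on the whole of this cone. Suppose that for a sequence $\eta_m\to0$ there are solutions $x_m,y_m$ of \eqref{cross} with $y_m$ not on a ray of $C$. We may scale so that $|y_m|=1$. After passing to a subsequence, $y_m$ converges to some $y\neq0$. By \eqref{lip} so does $x_m$.

As we just saw, $x_m$ and $y_m$ cannot be in one sector. So $y$ is on the ray common to two sectors $F$ and $F'$, and for large $m$ both points lie in $F\cup F'$. That ray is an interior edge, hence a spoke. Thus $w=D(y_m)$ satisfies $n_F\cdot w>0$ and $n_{F'}\cdot w>0$ for large $m$. Projection of $\R^3$ along $w$ then preserves the orientations of both $\pi F$ and $\pi F'$. It sends them to opposite sides of the line through their common ray, and so it is injective on their union. But $\pi x_m-\pi y_m=\eta_mw\ne0$, a contradiction.

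There are finitely many vertices, so all the requirements hold for every sufficiently small $\varepsilon$.
\end{proof}

\begin{lemma}\label{accordion}
Let $Y$ be a realized hinged surface whose edges are flexible, and let $n\ge4$ be even. Assume one of the following:
\begin{enumerate}
\item[(i)] $n$ is a multiple of four and $n\ge8$;
\item[(ii)] every active vertex has valence at least two, and every component of the union of the hinges is flexible.
\end{enumerate}
Then there is a closed accordion of length $n$ with these properties.
\begin{enumerate}
\item[(1)] It has realizations arbitrarily close to the pullback of that of $Y$.
\item[(2)] Each copy of a flexible subcomplex of $Y$ is flexible.
\item[(3)] Let $e$ be a boundary edge of $Y$ that is not a hinge, such that the hinges meeting $e$ are all in $\cA$ or all in $\cB$. Then each component of the union of the copies of $e$ is exposed.
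\end{enumerate}
\end{lemma}

\begin{proof}
Call an accordion, open or closed, \emph{good} if it satisfies (1)--(3). The accordion $Y$ of length one is good. All edges of a good accordion are flexible, by (2). We check which moves of Lemma~\ref{moves} preserve goodness.

Doubling along mirrors does so, by Lemmas~\ref{double}, \ref{copy} and \ref{component}(1). A flexible boundary edge is a mirror, so move (a) is always available.

Next consider move (b), and also move (d) under hypothesis (ii). Property (1) survives by restriction. A side of a deleted face can remain only if it is a hinge glued to a copy that remains. Two consecutive sides of a deleted face cannot both remain. In (b) they would be two hinges of $\cT(d)$ that meet, and in (d) they would meet at an active vertex of valence one. By Lemma~\ref{delete}, \emph{every} flexible subcomplex contained in the remaining surface stays flexible. This gives (2). As for (3), a component of the union of the copies of $e$ involves at most two labels, and these alternate along it. After the deletion it is whole, or gone, or broken into single edges. In each case what remains has exposed components.

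Now suppose $n=4d$. Moves (a) and (b) produce a good open accordion of length $d$. Its active vertices have valence at least two, since either $d\ge2$ or (ii) holds. Apply move (a) once more. The components of the union of the unglued hinges are now the components of the preimages of the hinges of $\cB$ that had label $1$. An end of such a hinge was on a mirror exactly when it was active. By Lemma~\ref{component}(2) these components are flexible. Each is an edge, a path of two edges, or a cycle of four, and the vertices on two of its edges have valence at least four. So they are mirrors, and move (c) gives a good closed accordion of length $4d$.

It remains to treat $n\equiv2\pmod4$ under hypothesis (ii). The number $m=(n+2)/2$ is even, and $4\le m<n$. By induction there is a good closed accordion of length $m$. Apply move (d). The unglued hinges are exactly the hinges of the deleted copies of $Y$. No vertex lay in two deleted copies. So the components of the union of the unglued hinges are copies, with label $m$, of the components for $Y$. They were flexible by (ii) and (2), and we have seen that they remain so. Their vertices on two edges have valence at least $m-1\ge3$. Thus they are mirrors, and move (c) gives a good closed accordion of length $2(m-1)=n$.
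\end{proof}

\begin{lemma}\label{base}
Let $p\ge5$, and let $q\ge8$ be a multiple of four. There is a realizable closed orientable surface of type $\{p,q\}$ whose faces are all flexible, and which has two separated transversals.
\end{lemma}

\begin{proof}
We start from the polygon $P$ and apply Lemma~\ref{accordion} three times. By (2), all faces and edges are flexible at every stage. We name a vertex by the numbers of the two sides of $P$ that meet there.

\emph{First stage.} Take the sides $2,3,\dots,p-2$ of $P$ as hinges, alternately in $\cA$ and $\cB$. Let $W$ be a closed accordion of length $q$, given by case (i), and denote its labels by $t\in\Z/q$. The vertices $(j,j+1)$ with $2\le j\le p-3$ are now interior, of valence $q$. The vertices $(1,2)$ and $(p-2,p-1)$ have valence two. The vertices $(p-1,p)$ and $(p,1)$ have valence one.

\emph{Second stage.} Take as hinges of $W$ all copies of the sides $1$ and $p-1$. Put them in $\cA$ when $t$ is even and in $\cB$ when $t$ is odd. Two hinges meet only at a vertex of valence two, where the labels are consecutive, so this is a hinged surface. The components of the union of the hinges are paths of two edges. They are exposed, by (3) applied to the sides $1$ and $p-1$ of $P$. Such a path meets just two faces, and these link all its spokes into one petal. So it is flexible.

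Case (ii) now gives a closed accordion $X$ of length $q/2$, with labels $t'\in\Z/(q/2)$. The vertices $(1,2)$ and $(p-2,p-1)$ have become interior, of valence $q$. The boundary of $X$ consists of the copies of side $p$. Each boundary vertex lies in two faces, which have the same $t$ and consecutive $t'$.

\emph{Third stage.} Take all boundary edges of $X$ as hinges, sorted into $\cA$ and $\cB$ by the parity of $t'$. This makes sense because $q/2$ is even. In $W$, each copy $e$ of side $p$ met just two hinges. Both were in the same face as $e$, and hence in the same set. So by (3) each boundary cycle of $X$ is exposed. All its vertices have valence two, so it has only one petal and is flexible.

Case (ii) gives a closed accordion $Z$ of length $q/2$, with labels $t''\in\Z/(q/2)$. This is a closed surface of type $\{p,q\}$. It is orientable, having been made from $P$ by doubling and deleting.

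\emph{The transversals.} Define $\gamma:\Z/(q/2)\to\Z/q$ by $\gamma(2i)=4i$ and $\gamma(2i+1)=4i+1$. Give each face of $Z$ the color
$$t+2t'+\gamma(t'')\in\Z/q .$$
At a vertex closed in the first stage, $t$ takes all values while $t'$ and $t''$ are fixed. At one closed in the second stage, $t''$ is fixed, $t'$ takes all values, and for each $t'$ the label $t$ takes the same two consecutive values. At one closed in the third stage, $t$ is fixed, $t''$ takes all values, and for each $t''$ the label $t'$ takes the same two consecutive values. In every case each color appears exactly once. For the last case, note that each element of $\Z/q$ is uniquely of the form $\gamma(t'')$ or $\gamma(t'')+2$.

So each color class is a transversal. Crossing an edge changes one of the three labels by one, and thus changes the color by $\pm1$, $\pm2$ or $\pm3$. Since $q\ge8$, the classes of $0$ and $4$ are separated.
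\end{proof}

\begin{lemma}\label{step}
Let $Z$ be a realizable closed surface of type $\{p,q\}$, $q\ge4$, with a transversal $\cR$ of flexible faces. Delete $\cR$ and double along the holes. The result is a realizable closed surface of type $\{p,2q-2\}$. If $Z$ has a transversal $\cR'$ of flexible faces separated from $\cR$, then the result has two separated transversals of flexible faces.
\end{lemma}

\begin{proof}
Let $Y$ be the surface left after the deletion. Each of its vertices has valence $q-1\ge3$ and lies on exactly one hole. The faces of $\cR$ are disjoint, so no one of them links spokes of another. By Lemma~\ref{delete} the holes are flexible, and hence they are mirrors. Lemma~\ref{double} realizes the double, which is closed and has valence $2(q-1)$.

A face of $\cR'$ shares no edge with a deleted face. It is therefore flexible in $Y$ by Lemma~\ref{delete}, and its copies are flexible by Lemma~\ref{copy}. Each vertex of the double lies in exactly two copies of faces of $\cR'$, one even and one odd. So the even copies form a transversal, and so do the odd ones. An even and an odd copy could share an edge only on a mirror, and no face of $\cR'$ has such an edge.
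\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $P$ close to the given polygon and with no parallel sides. Write $q-2=2^am$, with $m$ odd and $a\ge1$, and put $q_0=2m+2$. This is a multiple of four. Applying $q\mapsto2q-2$ to it $a-1$ times gives $q$.

If $m\ge3$, then $q_0\ge8$. We start from the surface of Lemma~\ref{base} and apply Lemma~\ref{step} $a-1$ times.

If $m=1$, then $q_0=4$, and we start from Example~\ref{four}. When $p$ is even that surface has two separated transversals of flexible faces, so Lemma~\ref{step} may be applied any number of times. When $p$ is odd it still has a transversal of flexible faces, so the lemma may be applied once. This covers $q=4$ and $q=6$. The remaining values $q=2^a+2$ with $a\ge3$ are the ones excluded for odd $p$.

In each case we have a realized closed surface of type $\{p,q\}$, and we take one of its components. It is orientable, because doubling and deleting preserve orientability. We have used finitely many steps, each of which moves the faces as little as we please. So all faces are as close as we like to $P$. Finally, two coplanar faces that are both sufficiently close to $P$ would overlap. Since the surface is embedded, no two of its faces are coplanar.
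\end{proof}

\end{document}
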